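\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conv}{Conventions and notation}
\newtheorem*{org}{Organization}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
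\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DDual}{\mathbb{D}}
\newcommand{\LQ}{\mathcal{L}_{\mathrm{quot}}}
\newcommand{\LS}{\mathcal{L}_{\mathrm{sub}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ob}{\operatorname{ob}}
\DeclareMathOperator{\modc}{\mathsf{mod}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\DeclareMathOperator{\add}{\mathsf{add}}

\title[A short proof of quotient--submodule equidistribution]
{A short proof of the quotient--submodule\\ equidistribution conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enomoto conjectured that a representation-finite algebra has as many
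quotient-closed as submodule-closed subcategories with any given number of
indecomposable modules, and proved this for four classes of algebras. We give
one short argument which proves it for every representation-finite algebra over
every field. Inclusion--exclusion turns the two numbers into alternating sums
which count sets equal to their own right, respectively left,
\(\Ext^1\)-perpendicular set in certain exact categories. The second
Auslander--Reiten translation shows that these sums agree term by term.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Vector-space duality exchanges factor modules with submodules, but it also
replaces an algebra by its opposite. It therefore does not compare
quotient-closed and submodule-closed subcategories over one and the same
algebra, and the two lattices need not be isomorphic even in type \(A_3\)
\cite[Section~3]{En26}. This paper shows that in finite representation type they
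nevertheless have the same number of elements of each size.

Let \(A\) be a finite-dimensional algebra over a field \(k\). We use the
notation of \cite{En26}.

\begin{definition}
The \emph{size} of a subcategory of \(\modc A\) is the number of isomorphism
classes of indecomposable modules in it. Among the subcategories of size \(i\),
those closed under factor modules form the set \(\LQ^i(A)\), and those closed
under submodules form the set \(\LS^i(A)\).
\end{definition}

\begin{conjecture}[{\cite[Conjecture~1.2]{En26}}]\label{conj}
If \(A\) is representation-finite, then \(|\LQ^i(A)|=|\LS^i(A)|\) for all
\(i\geq0\).
\end{conjecture}

For Dynkin quivers, this follows from the classification of
Oppermann--Reiten--Thomas \cite{ORT}. The main theorem of \cite{En26}
establishes it, over an algebraically closed field, for algebras with at most
nine indecomposable modules, Nakayama algebras, algebras with radical square
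zero, and representation-directed algebras. Each class has its own proof there.
The first needs a classification of small algebras and a computer enumeration of
configurations in the Auslander--Reiten quiver, and the last needs
\(\tau\)-categories and the combinatorics of Coxeter groups. We know of no other
proof of that theorem, and of no earlier proof of the whole conjecture.

Our main result contains all four cases.

\begin{theoremi}[{= Theorem~\ref{thm:main}}]\label{thm:A}
Conjecture~\ref{conj} holds for every representation-finite algebra over an
arbitrary field.
\end{theoremi}

We deduce it from a symmetry of exact categories. Call an exact category \(\cE\)
\emph{finite} if it is \(k\)-linear, Hom-finite and Krull--Schmidt, and its set
\(\ind\cE\) of isomorphism classes of indecomposable objects is finite. Write
\(\EE\) for its extension bifunctor \(\Ext^1_\cE\).

\begin{definition}\label{def:saturated}
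For \(K\subseteq\ind\cE\), put
\[
 K^\perp=\{X\in\ind\cE\mid\EE(K,X)=0\},\qquad
 {}^\perp K=\{X\in\ind\cE\mid\EE(X,K)=0\}.
\]
We call \(K\) \emph{right saturated} if \(K=K^\perp\), and \emph{left saturated}
if \(K={}^\perp K\). Let \(\rho_i(\cE)\) and \(\lambda_i(\cE)\) be the numbers
of right and left saturated sets with \(i\) elements.
\end{definition}

\begin{theoremi}[{= Theorem~\ref{thm:saturated}}]\label{thm:B}
Every finite exact category \(\cE\) satisfies \(\rho_i(\cE)=\lambda_i(\cE)\) for
all \(i\geq0\).
\end{theoremi}

The link between the two theorems is as follows. Given a set \(L\) of
indecomposable \(A\)-modules, consider the exact sequences
\(0\to X\to Y\to Z\to0\) with \(Y\in\add L\) which stay exact under both
\(\Hom_A(L,-)\) and \(\Hom_A(-,L)\). Their left ends form a finite exact
category \(\cX_L\), and their right ends form a finite exact category \(\cZ_L\).
We prove that
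\[
 |\LQ^i(A)|=\sum_L(-1)^{i-|L|}\rho_i(\cX_L),\qquad
 |\LS^i(A)|=\sum_L(-1)^{i-|L|}\lambda_i(\cZ_L)
\]
(Corollary~\ref{cor:sums}). Passing from one end of a sequence to the other
preserves extension groups, so Theorem~\ref{thm:B} identifies the two sums term
by term.

The tools are classical, and we prove the forms that we need. The sequences
above are \(\mathcal D\)-split sequences in the sense of Hu--Xi \cite{HX}, and
the exact structures come from the relative homological algebra of
Auslander--Solberg \cite{ASo}. Theorem~\ref{thm:B} rests on Iyama's translation
\(\tau_2=\tau\Omega\) \cite[Theorems~1.4.1 and~1.5]{Iy}, carried over to exact
categories. The results closest to Theorem~\ref{thm:B} are
\cite[Proposition~2.2.2]{Iy} and \cite[Lemma~3.2]{KZ}, which give conditions
under which a one-sided maximal orthogonal subcategory is two-sided; in our
setting only the numbers agree in general. Saturated sets are solutions of a
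directed graph in the sense of von Neumann--Morgenstern \cite{vNM}, and our
induction uses the familiar step of removing the sources and their successors.
A different inclusion--exclusion, over strongly connected subsets of the
Auslander--Reiten quiver, is one of the steps in \cite[Appendix~C]{En26}.

No result of \cite{En26} is used. That paper also computes the common numbers
for the last three of its four classes and classifies the subcategories in the
directed case. These are additional results, which we do not reprove.

\begin{org}
Section~\ref{sec:exact} concerns finite exact categories and proves
Theorem~\ref{thm:B}. Section~\ref{sec:modules} derives the two alternating sums
and proves Theorem~\ref{thm:A}.
\end{org}

\begin{conv}
Modules are finite dimensional. A subcategory is always full and closed under
finite direct sums, direct summands and isomorphisms, and \(\add L\) is the
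smallest one containing \(L\). We write \(\sHom_L\) for the morphisms in the
quotient of a category by the ideal \([L]\) of maps factoring through
\(\add L\). A \emph{left \(L\)-approximation} of \(X\) is a map \(X\to Y\) with
\(Y\in\add L\) through which every map from \(X\) to an object of \(\add L\)
factors; right approximations are dual. Both exist when \(L\) is finite and the
category is Hom-finite.

The radical \(\rad\) of a finite exact category is nilpotent, because the
endomorphism algebra of an additive generator is finite dimensional. A map
starting at an indecomposable object lies in \(\rad\) exactly when it is not a
split monomorphism, and dually.

Besides the long exact sequences for \(\Hom\) and \(\EE\), we use the following
standard facts and their duals. For the first three, see
\cite[Propositions~2.9 and~7.6, Corollary~3.2, and Lemma~10.20]{Bu}; for the
last, see \cite[Section~1]{ASo} and \cite[Section~1]{DRSS}.
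\begin{enumerate}[label={\upshape(E\arabic*)}]
\item\label{E1} Composites and finite direct sums of inflations are inflations.
If idempotents split and \(gf\) is an inflation, then \(f\) is an inflation.
\item\label{E2} If the two outer maps in a morphism of conflations are
inflations, then so is the middle map.
\item\label{E3} An extension-closed subcategory of an exact category is an exact
category with the same extension groups.
\item\label{E4} Let \(K\) and \(L\) be sets of \(A\)-modules. The short exact
sequences which stay exact under \(\Hom_A(M,-)\) for all \(M\in K\) and under
\(\Hom_A(-,M)\) for all \(M\in L\) form an exact structure on \(\modc A\).
\end{enumerate}
\end{conv}

\section{Left and right saturated sets in a finite exact category}
\label{sec:exact}

In this section we prove Theorem~\ref{thm:B}. Throughout, \(\cE\) is a finite
exact category, and \(\cP\) and \(\cI\) are its sets of indecomposable
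projective and injective objects.

\subsection{Inflations and approximation sequences}

The two lemmas of this subsection will be used again in
Section~\ref{sec:modules}. The first is a variant of the elimination argument
for covers in \cite[Section~2]{ASm}.

\begin{lemma}\label{lem:eliminate}
Let \(L\subseteq K\subseteq\ind\cE\). Suppose that every member of
\(K\setminus L\) has a nonsplit inflation into an object of \(\add K\). Then
every \(M\in\add K\) has an inflation into an object of \(\add L\).
\end{lemma}

\begin{proof}
We construct, for each \(n\geq0\), an inflation
\[
 \tbinom ab\colon M\longrightarrow Y\oplus U,\qquad
 Y\in\add L,\quad U\in\add(K\setminus L),\quad b\in\rad^n.
\]
For \(n=0\), take a decomposition of \(M\). Suppose that one is given for \(n\).
The hypothesis, applied to the summands of \(U\), gives an inflation
\(f\colon U\to Y'\oplus U'\) in \(\rad\), with \(Y'\in\add L\) and
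\(U'\in\add(K\setminus L)\). Composing with \(1_Y\oplus f\) gives an inflation
\(M\to(Y\oplus Y')\oplus U'\) whose last component lies in \(\rad^{n+1}\).
For large \(n\) we have \(b=0\), and then \(a\) is an inflation by \ref{E1}.
\end{proof}

Taking \(K=\ind\cE\) and \(L=\cI\) shows that \(\cE\) has enough injectives.
Dually, it has enough projectives.

\begin{definition}[{cf.\ \cite{HX}}]
Let \(L\subseteq\ind\cE\). A conflation
\(X\xrightarrow{f}Y\xrightarrow{g}Z\) is \emph{\(L\)-split} if \(f\) is a left
\(L\)-approximation and \(g\) is a right \(L\)-approximation.
\end{definition}

\begin{lemma}\label{lem:shift}
Let \(X\xrightarrow{f}Y\xrightarrow{g}Z\) be an \(L\)-split conflation.
\begin{enumerate}
\item If \(X\in\ind\cE\setminus L\), then \(Z\) is the direct sum of an object
of \(\add L\) and an object \(\Sigma X\in\ind\cE\setminus L\). The objects \(X\)
and \(\Sigma X\) determine each other up to isomorphism. Dually, if
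\(Z\in\ind\cE\setminus L\), then \(X\) has exactly one indecomposable summand
\(\Omega Z\) outside \(L\), and \(Z\) and \(\Omega Z\) determine each other.
\item If \(L\subseteq\cP\), then \(\EE(Z,W)\cong\sHom_L(X,W)\) for all
\(W\in\cE\).
\item If \(L\subseteq\cI\), then \(\EE(W,X)\cong\sHom_L(W,Z)\) for all
\(W\in\cE\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
Let \(X'\xrightarrow{f'}Y'\xrightarrow{g'}Z'\) also be \(L\)-split. By the
approximation properties, every \(a\colon X\to X'\) and every
\(c\colon Z\to Z'\) is part of a morphism \((a,b,c)\) of conflations. If \(a\)
lies in \([L]\), then \(a=sf\) for some \(s\). Hence \(b-f's=tg\) for some
\(t\), and \(c=g't\) lies in \([L]\). The converse is dual. Thus
\(a\leftrightarrow c\) defines an isomorphism
\[
 \sHom_L(X,X')\cong\sHom_L(Z,Z')
\]
compatible with composition and identities. Consequently, in \(\cE/[L]\), the
object \(X\) is indecomposable if and only if \(Z\) is, and \(X\cong X'\) if and
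only if \(Z\cong Z'\). Since \(\cE/[L]\) is a Krull--Schmidt category with set
of indecomposables \(\ind\cE\setminus L\), the assertions follow.

(2)
The sequence \(\Hom(Y,W)\to\Hom(X,W)\to\EE(Z,W)\to\EE(Y,W)=0\) is exact. As
\(f\) is a left \(L\)-approximation, the image of the first map consists of the
maps in \([L]\).

(3)
This is dual to (2).
\end{proof}

\subsection{The first and second Auslander--Reiten translations}

Finite exact categories are known to have almost split conflations; see
\cite{En18}. We only need the following consequence, and we include the usual
argument.

\begin{lemma}\label{lem:tau}
There is a bijection
\(\tau\colon\ind\cE\setminus\cP\to\ind\cE\setminus\cI\) such that, for all
\(X\in\ind\cE\setminus\cP\) and \(W\in\cE\),
\[
 \sHom_\cP(X,W)=0\quad\Longleftrightarrow\quad\EE(W,\tau X)=0.
\]
In particular, \(|\cP|=|\cI|\).
\end{lemma}

\begin{proof}
Choose \(0\ne\delta\in\EE(X,Y)\) with \(Y\) indecomposable. If some radical map
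\(a\) from \(Y\) to an indecomposable object has \(a_*\delta\ne0\), replace
\(\delta\) by \(a_*\delta\). This process stops because \(\rad\) is nilpotent.
So we may assume that \(a_*\delta=0\) for every radical map \(a\) starting at
\(Y\). Put \(\tau X=Y\). The extension \(\delta\) has three properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If \(0\ne\varepsilon\in\EE(W,Y)\), then \(\delta=d^*\varepsilon\) for some
\(d\colon X\to W\). Indeed, the inflation \(Y\to M\) of \(\varepsilon\) is
radical, so \(\delta\) is killed by the second map of the exact sequence
\(\Hom(X,W)\to\EE(X,Y)\to\EE(X,M)\).
\item If \(c\colon W\to X\) is radical, then \(c^*\delta=0\). Otherwise (a)
gives \(d\) with \((cd)^*\delta=\delta\), although \(cd\) is nilpotent.
\item If \(0\ne\eta\in\EE(X,W)\), then \(\delta=b_*\eta\) for some
\(b\colon W\to Y\). This follows from (b) by the dual of the argument for (a).
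\end{enumerate}

If \(\EE(W,Y)\ne0\), then the map \(d\) in (a) does not factor through a
projective object, since \(d^*\varepsilon\neq0\). Conversely, suppose that
\(d\colon X\to W\) does not factor through a projective object. Let \(\zeta\) be
the class of a conflation \(W'\to P\to W\) with \(P\) projective. Then
\(d^*\zeta\ne0\), so (c) gives \(b\) with \(\delta=b_*d^*\zeta=d^*b_*\zeta\).
Hence \(0\neq b_*\zeta\in\EE(W,Y)\). This proves the equivalence.

Suppose that \(\tau X'=Y\) as well, with extension \(\delta'\in\EE(X',Y)\). By
(a), \(\delta=d^*\delta'\) for some \(d\colon X\to X'\). By (b) for \(\delta'\),
this map is not radical, so it is an isomorphism. Thus \(\tau\) is injective.
The same construction in \(\cE^{\op}\) gives an injection in the other
direction, and both sets are finite, so \(\tau\) is bijective.
\end{proof}

For module categories, the next statement follows from the case \(n=2\) of
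\cite[Theorems~1.4.1 and~1.5]{Iy}.

\begin{proposition}\label{prop:sigma}
There is a bijection \(\sigma\colon{}^\perp\cP\to\cI^\perp\) such that, for all
\(X\in{}^\perp\cP\) and \(W\in\cE\),
\begin{equation}\label{eq:sigma}
 \EE(X,W)=0\quad\Longleftrightarrow\quad\EE(W,\sigma X)=0.
\end{equation}
\end{proposition}

\begin{proof}
On \(\cP\), let \(\sigma\) be any bijection onto \(\cI\). Then both sides of
\eqref{eq:sigma} hold for \(X\in\cP\).

For \(X\in{}^\perp\cP\setminus\cP\), take a conflation \(X'\to P\to X\) with
\(P\) projective. It is \(\cP\)-split because \(\EE(X,\cP)=0\).
Lemma~\ref{lem:shift}(1),(2) gives \(\Omega X\in\ind\cE\setminus\cP\), which
determines \(X\) and satisfies \(\EE(X,W)\cong\sHom_\cP(\Omega X,W)\). Put
\(\sigma X=\tau\Omega X\). By Lemma~\ref{lem:tau}, the equivalence
\eqref{eq:sigma} holds, and \(\sigma\) is injective on \({}^\perp\cP\).

Taking \(W\in\cI\) in \eqref{eq:sigma} shows that \(\sigma X\in\cI^\perp\).
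Hence \(|{}^\perp\cP|\leq|\cI^\perp|\). The same inequality for \(\cE^{\op}\)
reads \(|\cI^\perp|\leq|{}^\perp\cP|\), so \(\sigma\) is bijective.
\end{proof}

\subsection{Equality of the two counts}

The numbers \(\rho_i(\cE)\) and \(\lambda_i(\cE)\) depend only on the set
\(\ind\cE\) together with the relation \(\EE(X,Y)=0\). We use
Proposition~\ref{prop:sigma} to shrink this set.

\begin{theorem}\label{thm:saturated}
One has \(\rho_i(\cE)=\lambda_i(\cE)\) for all \(i\geq0\).
\end{theorem}

\begin{proof}
We use induction on \(|\ind\cE|\), and distinguish two cases.

\medskip
\noindent\textbf{Case 1: \({}^\perp\cP=\ind\cE\).}
Here \(\sigma\) is a permutation of \(\ind\cE\). For every
\(K\subseteq\ind\cE\), the equivalence \eqref{eq:sigma} gives
\(\sigma({}^\perp K)=K^\perp\), and hence \(|{}^\perp K|=|K^\perp|\). Each of
the inclusions \(K\subseteq K^\perp\) and \(K\subseteq{}^\perp K\) means that
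\(\EE(K,K)=0\). Therefore \(K\) is right saturated if and only if it is left
saturated.

\medskip
\noindent\textbf{Case 2: \({}^\perp\cP\ne\ind\cE\).}
The subcategories \(\cE'=\add({}^\perp\cP)\) and \(\cE''=\add(\cI^\perp)\) are
closed under extensions, so they are finite exact categories by \ref{E3}. The
induction hypothesis applies to \(\cE'\).

A set \(K\) is right saturated in \(\cE\) if \(K=K^\perp\), and in \(\cE''\) if
\(K=K^\perp\cap\cI^\perp\). Either condition forces \(\cI\subseteq K\), hence
\(K^\perp\subseteq\cI^\perp\), so the two conditions are equivalent. Thus
\(\rho_i(\cE)=\rho_i(\cE'')\). Dually, \(\lambda_i(\cE)=\lambda_i(\cE')\).

For \(X,Y\in{}^\perp\cP\), two applications of \eqref{eq:sigma} give
\[
 \EE(X,Y)=0\quad\Longleftrightarrow\quad\EE(Y,\sigma X)=0
 \quad\Longleftrightarrow\quad\EE(\sigma X,\sigma Y)=0.
\]
Hence the bijection \(\sigma\colon\ind\cE'\to\ind\cE''\) shows that
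\(\rho_i(\cE')=\rho_i(\cE'')\). Altogether,
\[
 \rho_i(\cE)=\rho_i(\cE'')=\rho_i(\cE')=\lambda_i(\cE')=\lambda_i(\cE).
 \qedhere
\]
\end{proof}

\section{Inclusion--exclusion and the proof of equidistribution}
\label{sec:modules}

In this section \(A\) is representation-finite, and \(\ind A=\ind(\modc A)\). We
express \(|\LQ^i(A)|\) and \(|\LS^i(A)|\) through saturated sets and then prove
Theorem~\ref{thm:A}. By \ref{E4}, subsets \(K,L\subseteq\ind A\) give two finite
exact categories with underlying category \(\modc A\):
\begin{itemize}
\item \(\cA_K\), whose conflations are the short exact sequences that stay exact
under \(\Hom_A(K,-)\);
\item \(\cB_L\), whose conflations are the short exact sequences that stay exact
under both \(\Hom_A(L,-)\) and \(\Hom_A(-,L)\).
\end{itemize}

\subsection{The obstruction to quotient closure}

\begin{definition}
For \(K\subseteq\ind A\), the \emph{obstruction set} \(\ob(K)\) consists of
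those \(X\in\ind A\) which have a nonsplit inflation in \(\cA_K\) into an object
of \(\add K\).
\end{definition}

\begin{lemma}\label{lem:obstruction}
The subcategory \(\add K\) is closed under factor modules if and only if
\(\ob(K)=\varnothing\).
\end{lemma}

\begin{proof}
\((\Rightarrow)\):
Let \(X\to Y\to Z\) be a conflation of \(\cA_K\) with \(Y\in\add K\). Then
\(Z\in\add K\), so \(Z\) is projective in \(\cA_K\) and the conflation splits.

\((\Leftarrow)\):
Suppose that some \(M\notin\add K\) is a factor module of an object of
\(\add K\). Take a right \(K\)-approximation \(g\colon Y\to M\) with \(\dim Y\)
minimal. It is surjective, so it is a deflation of \(\cA_K\), and
\(\Ker g\ne0\). Let \(X\) be an indecomposable summand of \(\Ker g\). The
inclusion \(X\to Y\) is an inflation of \(\cA_K\) by \ref{E1}. If it were split,
then \(Y/X\to M\) would be a smaller right \(K\)-approximation. Hence
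\(X\in\ob(K)\).
\end{proof}

\subsection{The two ends of the \texorpdfstring{\(L\)}{L}-split sequences}

\begin{construction}
Fix \(L\subseteq\ind A\), and write \(\EE_L\) for the extension bifunctor of
\(\cB_L\). The members of \(L\) are both projective and injective in \(\cB_L\).
The conflations of \(\cB_L\) with middle term in \(\add L\) are precisely the
\(L\)-split short exact sequences
\begin{equation}\label{eq:Lsplit}
 0\longrightarrow X\longrightarrow Y\longrightarrow Z\longrightarrow0.
\end{equation}
Let \(\cX_L\) and \(\cZ_L\) consist of the modules which occur in such a
sequence as \(X\) and as \(Z\), respectively. Both contain \(L\).
\end{construction}

\begin{lemma}\label{lem:ends}
For every \(L\subseteq\ind A\), the following statements hold.
\begin{enumerate}
\item \(\cX_L\) and \(\cZ_L\) are closed under direct summands and under
extensions in \(\cB_L\). Thus they are finite exact categories with extension
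bifunctor \(\EE_L\).
\item One has \(\lambda_i(\cX_L)=\lambda_i(\cZ_L)\) for all \(i\geq0\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
By duality it suffices to treat \(\cX_L\), which consists of the modules with an
inflation in \(\cB_L\) into an object of \(\add L\). Closure under summands
follows from \ref{E1}. Let \(X'\to X\xrightarrow{p}X''\) be a conflation of
\(\cB_L\), and let \(f'\colon X'\to Y'\) and \(f''\colon X''\to Y''\) be
inflations with \(Y',Y''\in\add L\). Since \(Y'\) is injective in \(\cB_L\), the
map \(f'\) extends to \(h\colon X\to Y'\). Then
\(\binom{h}{f''p}\colon X\to Y'\oplus Y''\) is an inflation by \ref{E2}.

(2)
Apply Lemma~\ref{lem:shift} in \(\cB_L\). Part~(1) of that lemma gives an
injection \(\Sigma\colon\ind\cX_L\setminus L\to\ind\cZ_L\setminus L\) and an
injection \(\Omega\) in the other direction, so \(\Sigma\) is bijective. For
\(X,X'\in\ind\cX_L\setminus L\), parts~(3) and~(2) give
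\[
 \EE_L(X,X')\cong\sHom_L(X,\Sigma X')\cong\EE_L(\Sigma X,\Sigma X').
\]
The group \(\EE_L\) vanishes if either argument is in \(L\). Extending
\(\Sigma\) by the identity of \(L\) therefore gives a bijection
\(\ind\cX_L\to\ind\cZ_L\) which preserves the extension groups, and hence the
left saturated sets.
\end{proof}

The next proposition is the key step. It recognizes the right saturated sets of
\(\cX_L\) by their obstruction sets.

\begin{proposition}\label{prop:key}
For \(K,L\subseteq\ind A\), the following are equivalent.
\begin{enumerate}
\item \(K\) is a right saturated subset of \(\ind\cX_L\).
\item \(K=L\cup\ob(K)\).
\end{enumerate}
\end{proposition}

\begin{proof}
Both conditions imply \(L\subseteq K\); for (1), this is because the members of
\(L\) are injective in \(\cX_L\). So assume that \(L\subseteq K\), and put
\[
 T=\{X\in\ind\cX_L\mid\EE_L(K,X)=0\}.
\]
Then \(L\subseteq T\), and (1) says that \(K=T\). For an \(L\)-split sequence
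\eqref{eq:Lsplit} and any module \(M\), the group \(\EE_L(M,X)\) is the cokernel
of \(\Hom_A(M,Y)\to\Hom_A(M,Z)\), since \(\EE_L(M,Y)=0\). Consequently, a module
\(X\in\ind A\) lies in \(T\) if and only if it is the left end of an \(L\)-split
sequence which is a conflation of \(\cA_K\).

\medskip
\noindent\textbf{Step 1: One has \(T\subseteq L\cup\ob(K)\).}
Let \(X\in T\setminus L\), and take a sequence as just described. Its middle
term lies in \(\add L\subseteq\add K\), and it does not split because
\(X\notin L\). Hence \(X\in\ob(K)\).

\medskip
\noindent\textbf{Step 2: If \(K\subseteq L\cup\ob(K)\), then
\(T=L\cup\ob(K)\).}
By Step~1, it is enough to show that every \(X\in\ob(K)\) lies in \(T\). The
assumption is exactly the hypothesis of Lemma~\ref{lem:eliminate} for the exact
category \(\cA_K\). Thus every object of \(\add K\) has an inflation in
\(\cA_K\) into an object of \(\add L\), and by composition so does \(X\). This
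inflation factors through a left \(L\)-approximation \(f\colon X\to Y\), so
\(f\) is an inflation of \(\cA_K\) by \ref{E1}. Since \(L\subseteq K\), the
cokernel map of \(f\) is a right \(L\)-approximation. The conflation of
\(\cA_K\) defined by \(f\) is therefore \(L\)-split, and \(X\in T\).

\medskip
If \(K=T\), then Step~1 supplies the assumption of Step~2, which gives (2). If
(2) holds, then Step~2 gives \(T=K\).
\end{proof}

\subsection{The alternating sums}

\begin{corollary}\label{cor:sums}
For every \(i\geq0\), the following equalities hold.
\begin{enumerate}
\item \(\displaystyle
 |\LQ^i(A)|=\sum_{L\subseteq\ind A}(-1)^{i-|L|}\rho_i(\cX_L)\).
\item \(\displaystyle
 |\LS^i(A)|=\sum_{L\subseteq\ind A}(-1)^{i-|L|}\lambda_i(\cZ_L)\).
\end{enumerate}
\end{corollary}

\begin{proof}
(1)
By Proposition~\ref{prop:key}, the right-hand side equals
\[
 \sum_{\substack{K\subseteq\ind A\\|K|=i}}\
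 \sum_{\substack{L\subseteq K\\L\cup\ob(K)=K}}(-1)^{|K\setminus L|}.
\]
If \(\ob(K)\not\subseteq K\), the inner sum is empty. If \(\ob(K)\subseteq K\),
then \(K\setminus L\) runs through all subsets of \(\ob(K)\). Hence the inner
sum is \(1\) when \(\ob(K)=\varnothing\), and \(0\) otherwise. Now apply
Lemma~\ref{lem:obstruction}.

(2)
The duality \(\DDual=\Hom_k(-,k)\) gives a bijection
\(\LS^i(A)\to\LQ^i(A^{\op})\). It also induces an equivalence of exact
categories \((\cB_L)^{\op}\simeq\cB_{\DDual L}\), which restricts to
\((\cZ_L)^{\op}\simeq\cX_{\DDual L}\). Thus
\(\lambda_i(\cZ_L)=\rho_i(\cX_{\DDual L})\), and the formula is (1) for
\(A^{\op}\).
\end{proof}

\begin{theorem}\label{thm:main}
Let \(A\) be a representation-finite finite-dimensional algebra over a field.
Then \(|\LQ^i(A)|=|\LS^i(A)|\) for all \(i\geq0\).
\end{theorem}

\begin{proof}
For every \(L\subseteq\ind A\), Theorem~\ref{thm:saturated} and
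Lemma~\ref{lem:ends} give
\[
 \rho_i(\cX_L)=\lambda_i(\cX_L)=\lambda_i(\cZ_L).
\]
The two sums in Corollary~\ref{cor:sums} are therefore equal.
\end{proof}

\begin{example}
Let \(A\) be the path algebra of a quiver of type \(A_2\), with almost split
sequence \(0\to S\to P\to S'\to0\). If \(L\ne\{P\}\), then every \(L\)-split
sequence splits. Hence \(\cX_L=\add L\), and \(L\) is its only right saturated
set. For \(L=\{P\}\), the only right saturated set of \(\cX_L\) is \(\{S,P\}\),
and the only left saturated set of \(\cZ_L\) is \(\{P,S'\}\). In both formulas
of Corollary~\ref{cor:sums}, this \(L\) contributes \(-1\) in size two instead
of \(+1\) in size one. Thus
\[
 \sum_i|\LQ^i(A)|\,q^i=\sum_i|\LS^i(A)|\,q^i
 =(1+q)^3-q-q^2=1+2q+2q^2+q^3.
\]
\end{example}

\end{document}
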